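\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of Wilks's theorems in the $\beta$-model\\ and the Bradley--Terry model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study likelihood ratio tests in the $\beta$-model and the Bradley--Terry model on $n$ nodes. The Wilks theorems of Yan, Li, Xu, Yang and Zhu give a chi-square limit when a fixed number $r$ of parameters is tested, and a normal limit when $r$ grows. We prove these theorems by one elementary argument that covers both models and both specified and homogeneous nulls. It uses no approximate inverse of the Fisher information, no earlier consistency theorem, no exponential tail bound and no central limit theorem for dependent variables. It also needs weaker assumptions. If $1/b_n$ is the smallest variance of a single edge or comparison, then $b_n=o(r^{1/2})$ suffices for the normal limit and $b_n=o(n^{1/2})$ suffices for the chi-square limit.
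\end{abstract}

\section{Introduction}

The $\beta$-model [\cite{CDS}] and the Bradley--Terry model [\cite{BT}] describe a network through one real parameter $\beta_i$ per node. Write $\mu(x)=1/\{1+\exp(-x)\}$. In the first model, $\mu(\beta_i+\beta_j)$ is the probability of an edge between $i$ and $j$. In the second, $\mu(\beta_i-\beta_j)$ is the probability that $i$ beats $j$. The dimension grows with the network, so the classical theorem of \cite{Wilks} does not apply.

\cite{Y12} showed that its conclusion nevertheless holds. Their proof approximates the inverse Fisher information entry by entry, bounds the $\ell_\infty$-error of each maximum likelihood estimator (MLE), and establishes a central limit theorem for the squared degrees. These steps are adapted to each model and each null. Nulls of fixed dimension require, in addition, a term-by-term comparison of two fourth-order expansions.

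This paper gives a shorter proof, with the following results.
\begin{itemize}
\item For nulls on a growing number $r$ of parameters, the normal limit holds if $b_n=o(r^{1/2})$, where $1/b_n$ is the smallest variance of a single observation. The second, summability-type condition of \cite{Y12} is not needed, and $r/n$ may tend to zero.
\item For nulls on a fixed number of parameters, the chi-square limit holds if $b_n=o(n^{1/2})$. Two earlier statements about the Bradley--Terry model are corrected in Section~\ref{sec-bt}.
\end{itemize}

We work with the log-odds $\beta_i\pm\beta_j$ in place of the parameters. Each hypothesis is then a subspace, and the linear approximation to its MLE is an orthogonal projection, which never has to be computed. One inequality, obtained from paths of length three, bounds the entries of all these projections at once. The same inequality, used with fourth powers, gives the existence and uniform consistency of every MLE.

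\subsection{Related work}

Consistency and asymptotic normality of the MLE are due to \cite{SY} in the Bradley--Terry model, and to \cite{CDS} and \cite{YX} in the $\beta$-model. The closest work to ours is \cite{Y22,Y23}, which supersedes \cite{Y12}. Those papers already remove the summability condition and the restriction on $r/n$, and they identify the cancellation in the cubic Taylor term that we also use. Their proofs keep the approximate inverses and the separate consistency rates, and use a martingale central limit theorem. Their conditions on $b_n$ imply ours. \cite{NB} treat the simple null in the hypergraph $\beta$-model with bounded parameters, obtaining the $\ell_\infty$-rate by a leave-one-out argument.

The general tools below are not new. The coordinate-free view of log-linear models, and the use of fixed-point theorems to locate an MLE of growing dimension, go back to \cite{H73,H77a,H77b}. The last of these also gives conditions for chi-square limits in large sparse tables. The inequality $|\mu''|\le\mu'$ is the basis of the analysis of \cite{Bach}. \cite{HLX} study the Bradley--Terry MLE around one Newton step from the true parameter and express its error through effective resistances; see \cite{Sp} for related expansions. In that model, the first half of our Lemma~\ref{lem-path} is the familiar bound on effective resistance by parallel paths. Lemma~\ref{lem-quad} is an instance of the invariance principle for quadratic forms [\cite{Rotar}; see also \cite{MOO} and \cite{NPR}], and we include its proof by Lindeberg's method. What we add is the reduction of the Wilks theorems to these tools. Apart from textbook calculus and probability, we quote only the contraction mapping theorem and the Efron--Stein inequality.

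Sections~\ref{sec-beta} and~\ref{sec-bt} state the theorems for the two models. Section~\ref{sec-proofs} contains all the proofs.

\section{Wilks theorems for the $\beta$-model}\label{sec-beta}

Let $a_{ij}=a_{ji}$, $1\le i<j\le n$, be independent Bernoulli variables with means $\mu(\beta_i+\beta_j)$. Put $d_i=\sum_{j\ne i}a_{ij}$ and $\psi(x)=\log\{1+\exp(x)\}$. The log-likelihood on $\Theta=\R^n$ is
\[
\ell(\bs\beta)=\sum_i\beta_id_i-\sum_{i<j}\psi(\beta_i+\beta_j).
\]
For a null space $\Theta_0\subset\Theta$, let $\widehat{\bs\beta}$ and $\widehat{\bs\beta}^0$ maximize $\ell$ over $\Theta$ and $\Theta_0$. From now on $\bs\beta\in\Theta_0$ is the true parameter, which may depend on $n$. Define
\[
\Lambda_n=2\{\ell(\widehat{\bs\beta})-\ell(\widehat{\bs\beta}^0)\},\qquad
b_n=\max_{i\ne j}\frac1{\mu'(\beta_i+\beta_j)}\ge4 .
\]
Limits are taken as $n\to\infty$. Each theorem in this paper includes the assertion that both MLEs exist and are unique with probability tending to one. We begin with nulls of growing dimension.

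\begin{theorem}\label{thm-1}
Let $r=r_n\le n$ and suppose that $b_n=o(r^{1/2})$. Under either of the nulls
\begin{itemize}
\item[(a)] $H_0:\beta_i=\beta_i^0$, $i=1,\ldots,r$, with given numbers $\beta_i^0$,
\item[(b)] $H_0:\beta_1=\cdots=\beta_r$,
\end{itemize}
we have $(\Lambda_n-r)/\sqrt{2r}\stackrel{d}{\to}N(0,1)$.
\end{theorem}

Theorem 1 of \cite{Y12} is part (a) with $r=n$ and part (b) with $r/n$ bounded away from zero, under the conditions
\begin{equation}\label{eq-old}
b_n=o\Big(\frac{n^{1/10}}{(\log n)^{2/5}}\Big),\qquad
b_n^3\sum_{i\ne j}|\exp(\beta_i+\beta_j)-1|=o\Big(\frac{n^2}{(\log n)^{3/2}}\Big).
\end{equation}
For such $r$, the first condition alone implies ours.

The proof runs as follows. Under any linear hypothesis, twice the gain in log-likelihood over the true parameter is the squared length of a projection of the score, plus a cubic term, plus $O_p(b_n)$. A variance bound shows that the cubic term is also $O_p(b_n)$. By Pythagoras' theorem, $\Lambda_n$ is then the squared length of a single projection, up to $O_p(b_n)$. That squared length would be exactly chi-square for Gaussian observations, and we replace the observations by Gaussians one at a time.

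For nulls of fixed dimension the result is the following.

\begin{theorem}\label{thm-2}
Let $r$ be fixed and suppose that $b_n=o(n^{1/2})$.
\begin{itemize}
\item[(a)] Under $H_0:\beta_i=\beta_i^0$, $i=1,\ldots,r$, we have $\Lambda_n\stackrel{d}{\to}\chi^2_r$.
\item[(b)] Under $H_0:\beta_1=\cdots=\beta_r$ with $r\ge2$, we have $\Lambda_n\stackrel{d}{\to}\chi^2_{r-1}$.
\end{itemize}
\end{theorem}

This contains Theorem 2 of \cite{Y12}, which assumes \eqref{eq-old}. Our proof uses only a second-order expansion of the log-likelihood.

\section{Wilks theorems for the Bradley--Terry model}\label{sec-bt}

Suppose that $i$ and $j$ are compared $K_{ij}\ge1$ times. All comparisons are independent, and $i$ beats $j$ with probability $\mu(\beta_i-\beta_j)$. If $a_{ij}$ counts the wins of $i$ over $j$, the log-likelihood on $\Theta=\{\bs\beta\in\R^n:\beta_1=0\}$ is
\[
\ell(\bs\beta)=\sum_{i<j}\{a_{ij}(\beta_i-\beta_j)-K_{ij}\psi(\beta_i-\beta_j)\}.
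\]
Define $\Lambda_n$ as before and put $b_n=\max_{i\ne j}1/\mu'(\beta_i-\beta_j)$. We consider three nulls, listed with their codimensions $k$ in $\Theta$:
\begin{itemize}
\item[(a)] $H_0:\beta_i=\beta_i^0$, $i=2,\ldots,r$, with $k=r-1$;
\item[(b)] $H_0:\beta_1=\cdots=\beta_r$, with $k=r-1$;
\item[(c)] $H_0:\beta_2=\cdots=\beta_r$, with $k=r-2$.
\end{itemize}

\begin{theorem}\label{thm-3}
Let $r=r_n\le n$ and suppose that $b_n=o(r^{1/2})$. Under each of (a)--(c), we have $(\Lambda_n-k)/\sqrt{2k}\stackrel{d}{\to}N(0,1)$.
\end{theorem}

Theorem 3 of \cite{Y12} takes all $K_{ij}$ equal to a constant and assumes, among other things, that $M_n=\max_{i,j}\exp(\beta_i-\beta_j)$ is $o(n^{1/17})$. Since $b_n\le4M_n$, it follows from Theorem~\ref{thm-3}. No upper bound on the $K_{ij}$ is needed here.

\begin{theorem}\label{thm-4}
Let $r$ be fixed with $k\ge1$. Suppose that $b_n=o(n^{1/2})$ and that $K_{ij}\le K$ for a constant $K$. Under each of (a)--(c), we have $\Lambda_n\stackrel{d}{\to}\chi^2_k$.
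\end{theorem}

This differs from earlier statements in two places. First, Theorem 4(b) of \cite{Y12} gives $r-2$ degrees of freedom for (b). The correct number is $r-1$, since (b) is the case $\beta_i^0=0$ of (a). The value $r-2$ belongs to (c), as in \cite{Y23}.

Second, part (a) agrees with \cite{Y12}, but \cite{Y22,Y23} later argue that this limit is not chi-square, because $\widehat\beta_i-\widehat\beta_i^0$ is too large for $i>r$. The leading term of that difference is the same for all $i>r$, so it cancels from the log-odds between these nodes. As a check, the null $\beta_2=0$ of type (a) says that $\beta_1=\beta_2$. After relabelling it is (c) with $r=3$, for which those papers also obtain $\chi_1^2$.

\section{Proofs}\label{sec-proofs}

We treat the two models together. In $\pm$ and $\mp$, the upper sign refers to the $\beta$-model. The hypotheses of each theorem imply $b_n=o(n^{1/2})$, which we assume throughout. Put
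\[
h=108\,b_n/n,
\]
and take $n$ so large that $h\le1$.

The data are independent Bernoulli trials $y_e$. Each trial $e$ belongs to a pair $i<j$ and records an edge, or a win of $i$ over $j$. Every pair has at least one trial. For $x\in\R^n$ let $(Xx)_e=x_i\pm x_j$, and put
\[
\theta=X\bs\beta,\qquad \bar y_e=y_e-\mu(\theta_e),\qquad
v_e=\Var(y_e)=\mu'(\theta_e),\qquad z_e=\bar y_e/v_e .
\]
Then $1/b_n\le v_e\le1/4$, and $\E|\bar y_e|^q\le v_e$ for $q\ge2$. For vectors indexed by trials, products, powers and absolute values are taken coordinatewise, and
\[
\ip st=\sum_ev_es_et_e,\qquad \|t\|^2=\ip tt,\qquad \|t\|_\infty=\max_e|t_e| .
\]
All projections are orthogonal for this inner product. All subspaces are nonrandom and may depend on $n$.

The map $X$ is one-to-one on $\Theta$. Let $L_1=X\Theta=X\R^n$ and $L_0=X(\Theta_0-\bs\beta)$, with projections $P_1$ and $P_0$. Then $P_1-P_0$ is a projection whose rank $k$ is the codimension of the null. In the $\beta$-model, $k=r$ for (a) and $k=r-1$ for (b). We have $\ell(\bs\beta+x)-\ell(\bs\beta)=F(Xx)$, where
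\[
F(t)=\sum_e\{y_et_e-\psi(\theta_e+t_e)+\psi(\theta_e)\},
\qquad\text{so}\qquad \Lambda_n=2\max_{L_1}F-2\max_{L_0}F .
\]
The function $F$ is strictly concave. Its gradient for $\ip\cdot\cdot$ is $z-t-R(t)$, where
\[
R(t)_e=\{\mu(\theta_e+t_e)-\mu(\theta_e)\}/v_e-t_e .
\]
Hence $t$ is the unique maximizer of $F$ on a subspace $L$, with projection $P$, if and only if
\begin{equation}\label{eq-lik}
t=Pz-PR(t).
\end{equation}

The identities $\mu''=\mu'(1-2\mu)$ and $\mu'''=\mu'(1-6\mu')$ give $|\mu''|\le\mu'$ and $|\mu'''|\le\mu'$. In particular $\log\mu'$ is $1$-Lipschitz, so $|\mu'(\theta_e+x)/v_e-1|\le2|x|$ for real $|x|\le1$. If $\|s\|_\infty,\|t\|_\infty\le\epsilon\le1$, integration yields
\begin{equation}\label{eq-R}
|R(t)|\le t^2,\qquad \|R(t)-R(s)\|\le2\epsilon\|t-s\|.
\end{equation}
If in addition $t$ maximizes $F$ on a subspace containing $s$, a second-order Taylor expansion at $t$ yields
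\begin{equation}\label{eq-second}
\big|\,2\{F(t)-F(s)\}-\|t-s\|^2\big|\le2\epsilon\|t-s\|^2 .
\end{equation}

The next lemma is the only property of the graph used for Theorems~\ref{thm-1} and~\ref{thm-3}. It and the other two lemmas are proved in Section~\ref{sec-lemmas}.

\begin{lemma}\label{lem-path}
Every $t\in L_1$ satisfies $\|t\|_\infty^2\le h\|t\|^2$ and $\|t\|_\infty^4\le h\|t^2\|^2$.
\end{lemma}

Let $L\subset L_1$ be any subspace, with projection $P$ and orthonormal basis $(\phi_l)$. Put $H_{ef}=\sum_l\phi_{le}\phi_{lf}$ and $H_e=(H_{ef})_f\in L$. Then
\begin{equation}\label{eq-H}
(Pt)_e=\ip{H_e}t,\qquad \|H_e\|^2=H_{ee},\qquad
\sum_ev_eH_{ee}=\dim L\le n,\qquad |H_{ef}|\le h .
\end{equation}
For the last bound, Lemma~\ref{lem-path} gives $H_{ef}^2\le hH_{ee}$, and the case $f=e$ gives $H_{ee}\le h$. If $\xi_f$ are independent centered variables with $\E\xi_f^2\le v_f$ and $\E\xi_f^4\le v_f$, then
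\begin{equation}\label{eq-four}
\E\Big(\sum_fH_{ef}\xi_f\Big)^4\le3H_{ee}^2+\sum_fv_fH_{ef}^4\le(3+h)H_{ee}^2\le4H_{ee}^2 .
\end{equation}
The vector $u=Pz$ has coordinates $u_e=\sum_fH_{ef}\bar y_f$. Therefore
\begin{equation}\label{eq-u}
\E u_e^2=H_{ee}\le h,\qquad \E u_e^4\le4h^2,\qquad
\E\|u^2\|^2\le4\sum_ev_eH_{ee}^2\le4hn=O(b_n).
\end{equation}

\subsection{Proofs for Theorems \ref{thm-1} and \ref{thm-3}}

We need two lemmas, one on the law of $\|u\|^2$ and one on the distance from $u$ to the MLE. In both, $L$ is any subspace of $L_1$ and $u=Pz$.

\begin{lemma}\label{lem-quad}
Let $m=\dim L\ge1$. If $m$ is fixed, then $\|u\|^2\stackrel d\to\chi_m^2$. If $m\to\infty$, then $(\|u\|^2-m)/\sqrt{2m}\stackrel d\to N(0,1)$.
\end{lemma}

\begin{lemma}\label{lem-mle}
With probability tending to one, $F$ has a unique maximizer $\hat t$ on $L$, and $\|\hat t-u\|\le2\|u^2\|$. Moreover, $\|u\|_\infty$ and $\|\hat t\|_\infty$ are $o_p(1)$.
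\end{lemma}

Lemma~\ref{lem-mle}, applied to $L_1$ and $L_0$, gives the existence and uniqueness asserted in all four theorems.

\begin{proof}[Proof of Theorems \ref{thm-1} and \ref{thm-3}]
Steps 1 and 2 concern an arbitrary subspace $L\subset L_1$. Step 3 applies them to $L_1$ and $L_0$.

Step 1. We expand the maximum of $F$. Put $\gamma_e=1-2\mu(\theta_e)\in[-1,1]$ and
\[
C=\sum_e\mu''(\theta_e)u_e^3=\ip\gamma{u^3}.
\]
Work on the event that $\hat t$ is as in Lemma~\ref{lem-mle} and $\|u\|_\infty,\|\hat t\|_\infty\le1$. By \eqref{eq-second},
\[
0\le2F(\hat t)-2F(u)\le3\|\hat t-u\|^2\le12\|u^2\|^2 .
\]
Since $\ip zu=\|u\|^2$ and $|\mu'''(\theta_e+x)|\le3v_e$ for $|x|\le1$, Taylor's formula at $0$ gives
\[
\big|2F(u)-\|u\|^2+C/3\big|\le\|u^2\|^2/4 .
\]
By \eqref{eq-u}, it follows that $2\max_LF=\|u\|^2-C/3+O_p(b_n)$.

Step 2. We show that $C=O_p(b_n)$. By \eqref{eq-H}, $|\E u_e^3|=|\sum_fH_{ef}^3\E\bar y_f^3|\le hH_{ee}$, so $|\E C|\le hn$.

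The Efron--Stein inequality [\cite{ES}; \cite{BLM}, Theorem 3.1] states that any square-integrable function $G$ of independent variables $y_e$ satisfies $\Var(G)\le\sum_f\E\Var(G\mid y_e,\,e\ne f)$. For Bernoulli variables it gives $\Var(C)\le\sum_fv_f\E D_f^2$, where $D_f$ is the change in $C$ when $y_f$ is replaced by $1-y_f$. This replacement adds $H_f$ or $-H_f$ to $u$, so
\[
|D_f|\le3|\ip{\gamma u^2}{H_f}|+3|\ip{\gamma u}{H_f^2}|+|\ip\gamma{H_f^3}| .
\]
The first inner product is the $f$th coordinate of $P(\gamma u^2)$. A projection does not increase length, so
\[
\sum_fv_f\E\ip{\gamma u^2}{H_f}^2=\E\|P(\gamma u^2)\|^2\le\E\|u^2\|^2\le4hn .
\]
For the other two, the Cauchy--Schwarz inequality, \eqref{eq-H} and \eqref{eq-u} give
\[
\E\ip{\gamma u}{H_f^2}^2\le\|H_f\|^2\,\E\|uH_f\|^2\le hH_{ff}^2,
\qquad \ip\gamma{H_f^3}^2\le h^2H_{ff}^2 .
\]
As $\sum_fv_fH_{ff}^2\le hn$, we obtain $\Var(C)=O(hn)=O(b_n)$. Hence $C=O_p(b_n)$.

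Step 3. We subtract. By Steps 1 and 2 and Pythagoras' theorem,
\[
\Lambda_n=\|P_1z\|^2-\|P_0z\|^2+O_p(b_n)=\|(P_1-P_0)z\|^2+O_p(b_n).
\]
Here $r-2\le k\le r$, and $4\le b_n=o(r^{1/2})$ forces $k\to\infty$. Lemma~\ref{lem-quad}, applied to the range of $P_1-P_0$, gives $(\Lambda_n-k)/\sqrt{2k}\stackrel d\to N(0,1)$. Replacing $k$ by $r$ does not change the limit.
\end{proof}

\subsection{Proofs for Theorems \ref{thm-2} and \ref{thm-4}}

For fixed $r$, an error of order $b_n$ is too large. We use instead that the null involves only a few nodes. Let $I$ be the set of trials that involve at least one of the nodes $1,\ldots,r$, and let $J$ be its complement. Write $\|t\|_I^2=\sum_{e\in I}v_et_e^2$, and define $\|t\|_J$ likewise. Put $K=1$ in the $\beta$-model.

Let $L_*$ consist of the vectors $Xx$ with $x_1=\cdots=x_r=0$, where in the Bradley--Terry model we also require $\sum_jx_j=0$. Let $P_*$ be its projection. In all cases $L_*\subset L_0$ and $\dim L_1-\dim L_*=r$.

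\begin{proof}[Proof of Theorems \ref{thm-2} and \ref{thm-4}]
Let $L$ be $L_0$ or $L_1$, with projection $P$, and put $Q=P-P_*$. Let $\hat t$ and $\hat t_*$ maximize $F$ on $L$ and $L_*$. It suffices to prove that
\begin{equation}\label{eq-goal}
2\{F(\hat t)-F(\hat t_*)\}=\|Qz\|^2+o_p(1).
\end{equation}
Indeed, subtracting the two cases gives $\Lambda_n=\|(P_1-P_0)z\|^2+o_p(1)$, and Lemma~\ref{lem-quad} applies.

Step 1. We show that the range of $Q$ is nearly supported on $I$. Let $w=Xx\in L_*$, with $x$ as in the definition of $L_*$. Then $\|w\|_I^2\le(Kr/4)\sum_jx_j^2$, while
\[
b_n\|w\|_J^2\ge\sum_{r<i<j}(x_i\pm x_j)^2
=(n-r-1\mp1)\sum_jx_j^2\pm\Big(\sum_jx_j\Big)^2\ge(n-r-2)\sum_jx_j^2 .
\]
Thus
\begin{equation}\label{eq-eta}
\|w\|_I\le\eta\|w\|_J\quad\text{for }w\in L_*,\qquad\text{where }\eta^2=\frac{Krb_n}{4(n-r-2)} .
\end{equation}
Every $g=Xx\in L_1$ agrees on $J$ with some $w\in L_*$: set $x_1,\ldots,x_r$ to zero and, in the Bradley--Terry model, center the remaining coordinates. If $g$ is orthogonal to $L_*$, then
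\[
\|g\|_J^2=-\sum_{e\in I}v_eg_ew_e\le\|g\|\,\|w\|_I\le\eta\|g\|\,\|g\|_J ,
\]
so $\|g\|_J\le\eta\|g\|$. For any vector $s$, take $g=Qs$ and split the sum $\|g\|^2=\ip gs$ over $I$ and $J$. This gives
\begin{equation}\label{eq-Q}
\|Qs\|\le\|s\|_I+\eta\|s\| .
\end{equation}

Step 2. We show that $\|QR(\hat t_*)\|=o_p(1)$. Put $u=P_*z$ and $w=\hat t_*-u\in L_*$. By Lemma~\ref{lem-mle} and \eqref{eq-R}, with probability tending to one we have $\|w\|\le2\|u^2\|$ and
\[
|R(\hat t_*)|\le2u^2+2w^2\le2u^2+|w| .
\]
Then \eqref{eq-eta} and \eqref{eq-Q} give
\[
\|QR(\hat t_*)\|\le2\|u^2\|_I+2\eta\|u^2\|+2\eta\|w\|\le2\|u^2\|_I+6\eta\|u^2\| .
\]
The set $I$ has at most $Krn$ trials, so \eqref{eq-u} gives $\E\|u^2\|_I^2\le Krnh^2$ and $\eta^2\E\|u^2\|^2\le4\eta^2hn$. Both bounds are $O(b_n^2/n)=o(1)$.

Step 3. We compare the two maximizers. Subtracting their equations \eqref{eq-lik},
\[
\hat t-\hat t_*=Qz-QR(\hat t_*)-P\{R(\hat t)-R(\hat t_*)\}.
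\]
By \eqref{eq-R} and Lemma~\ref{lem-mle}, the last term has norm $o_p(1)\|\hat t-\hat t_*\|$. By \eqref{eq-H} and \eqref{eq-u}, $\E\|Qz\|^2=\operatorname{rank}Q\le r$. Together with Step 2, this gives $\|\hat t-\hat t_*\|=\|Qz\|+o_p(1)=O_p(1)$. Now \eqref{eq-second}, with $\epsilon=o_p(1)$, yields \eqref{eq-goal}.
\end{proof}

\subsection{Proofs for the supporting lemmas}\label{sec-lemmas}

\begin{proof}[Proof of Lemma \ref{lem-path}]
Let $t=Xx$ and fix a pair $i<j$. For any two further nodes $l,m$,
\[
x_i\pm x_j=(x_i\pm x_l)\mp(x_l\pm x_m)+(x_m\pm x_j).
\]
For $q\in\{2,4\}$, convexity therefore gives
\[
|x_i\pm x_j|^q\le27\big(|x_i\pm x_l|^q+|x_l\pm x_m|^q+|x_m\pm x_j|^q\big).
\]
Sum this over $\lfloor(n-2)/2\rfloor$ disjoint pairs $\{l,m\}$. There are at least $n/4$ of them, because $h\le1$ forces $n\ge6$. The paths $i,l,m,j$ have no edge in common, so
\[
\frac n4\,|x_i\pm x_j|^q\le27\sum_e|t_e|^q\le27\,b_n\sum_ev_e|t_e|^q . \qedhere
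\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-quad}]
We have $\|u\|^2=\sum_{e,f}H_{ef}\bar y_e\bar y_f$. Let $\zeta_e\sim N(0,v_e)$ be independent of each other and of the data. By orthonormality,
\[
\sum_{e,f}H_{ef}\zeta_e\zeta_f=\sum_l\Big(\sum_e\phi_{le}\zeta_e\Big)^2\sim\chi_m^2 .
\]
Let each $\xi_e$ be either $\bar y_e$ or $\zeta_e$. In both cases $\xi_e$ has mean zero and variance $v_e$. Its third and fourth absolute moments are at most $v_e$, since $v_e\le1/4$.

The diagonal part $\sum_eH_{ee}\xi_e^2$ has mean $m$ and variance at most $\sum_ev_eH_{ee}^2\le hm$. For the off-diagonal part, put $W=m^{-1/2}\sum_{e\ne f}H_{ef}\xi_e\xi_f$. For each $e$ we can write
\[
W=A_e+2m^{-1/2}B_e\xi_e,\qquad B_e=\sum_{f\ne e}H_{ef}\xi_f ,
\]
with $(A_e,B_e)$ independent of $\xi_e$. By \eqref{eq-four} with $\xi_e$ set to zero, $\E|B_e|^3\le(4H_{ee}^2)^{3/4}\le3h^{1/2}H_{ee}$.

Fix a smooth, compactly supported function $\varphi$, and change the $\xi_e$ from $\bar y_e$ to $\zeta_e$ one at a time. In the Taylor expansion of $\varphi(W)$ at $A_e$, the terms of order at most two have the same expectation before and after $\xi_e$ is changed. So this change alters $\E\varphi(W)$ by $O(m^{-3/2}h^{1/2}v_eH_{ee})$, with a constant depending only on $\varphi$. By \eqref{eq-H}, these errors sum to $O(\sqrt{h/m})$. Restoring the diagonal parts,
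\[
\E\varphi\Big(\frac{\|u\|^2-m}{\sqrt m}\Big)-\E\varphi\Big(\frac{\chi_m^2-m}{\sqrt m}\Big)=O(\sqrt h)\to0 .
\]
Both claims follow, the second by the ordinary central limit theorem for $\chi_m^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-mle}]
Put $\rho=\|u^2\|$ and $\mathcal B=\{t\in L:\|t-u\|\le2\rho\}$. By \eqref{eq-u}, $h\rho^2=O_p(b_n^2/n)=o_p(1)$. The two parts of Lemma~\ref{lem-path} show that every $t\in\mathcal B$ satisfies
\[
\|t\|_\infty\le\|u\|_\infty+\|t-u\|_\infty\le(h\rho^2)^{1/4}+2(h\rho^2)^{1/2}=:\epsilon=o_p(1).
\]
Suppose that $\epsilon\le1/4$. By \eqref{eq-R}, the map $T(t)=u-PR(t)$ is $\frac12$-Lipschitz on $\mathcal B$, and $\|T(u)-u\|\le\rho$. Hence $\|T(t)-u\|\le\frac12\|t-u\|+\rho\le2\rho$ on $\mathcal B$. So $T$ is a contraction of the closed ball $\mathcal B$ into itself and has a fixed point $\hat t\in\mathcal B$. By \eqref{eq-lik}, $\hat t$ is the unique maximizer of $F$ on $L$. Finally, $u$ and $\hat t$ both lie in $\mathcal B$, so $\|u\|_\infty,\|\hat t\|_\infty\le\epsilon$.
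\end{proof}

\end{document}
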